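\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}

\newcommand{\bw}{\mathrm{bw}}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ball}{\mathrm{Ball}}

\begin{document}

\title{Tight Trade-offs for Approximating Bandwidth on Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph has bandwidth at most $b$ if its $n$ vertices can be ordered so that adjacent vertices are at most $b$ places apart. This can be decided in time $n^{O(b)}$. Dregi and Lokshtanov showed that under the Exponential Time Hypothesis (ETH) a linear exponent is necessary, already on trees of pathwidth $2$. We determine how far the exponent drops on trees when a layout of bandwidth $\rho b$ is accepted.

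First we show that for every ratio $\rho\ge2$ the answer is $\Theta(1+b/\log^2\rho)$. There is a deterministic algorithm with running time $f(b)n^{O(1+b/\log^2\rho)}$, and its exponent is optimal under ETH.

Second, we show that bounded pathwidth leads to a sharp threshold. On trees of pathwidth $p\ge2$, a layout of bandwidth $C_pb^{2p-1}$ can be found in polynomial time, whereas bandwidth $c_pb^{2p-1}$ requires time $n^{\Omega(b/\log^2b)}$ under ETH. For caterpillars the threshold is $\Theta(b^2)$. Below the threshold these classes are as hard as all trees.
\end{abstract}

\section{Introduction}

A \emph{layout} of an $n$-vertex graph $G$ numbers its vertices from $1$ to $n$. Its \emph{bandwidth} is the largest difference between the numbers of two adjacent vertices, and $\bw(G)$ is the least bandwidth of a layout of $G$. The {\sc Bandwidth} problem, which originates in the reordering of sparse matrices, asks whether $\bw(G)\le b$. It is NP-complete on caterpillars~\cite{Monien}, where it is also NP-hard to approximate within any constant~\cite{DFU}.

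For small $b$, Saxe~\cite{Saxe} solves the problem in time $f(b)n^{b+1}$. The main theorem of Dregi and Lokshtanov~\cite{DL} says that under the Exponential Time Hypothesis (ETH) no algorithm runs in time $f(b)n^{o(b)}$, even on trees of pathwidth at most $2$. They complement it with polynomial time algorithms that, when $\bw\le b$, find layouts of bandwidth $48b^3$ for caterpillars, $(768b^3)^p$ for trees of pathwidth $p$, and $b^{O(b)}$ for all trees. These results concern the two ends of a trade-off between running time and approximation ratio. In this paper we determine the whole trade-off.

Let {\sc $(b,\rho)$-Gap Bandwidth} be the problem of distinguishing $\bw(G)\le b$ from $\bw(G)>\rho b$. We use classes of trees $\cT_1\subseteq\cT_2\subseteq\cdots$, defined in Section~\ref{sec:prelim}. The class $\cT_2$ consists of the caterpillars, and $\cT_{2p-1}$ consists of the trees of pathwidth at most $p$.

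\begin{theorem}\label{thm:lower}
Assume ETH. For every $d\ge2$ there is a $c>0$ such that for every fixed integer $b\ge1/c$ and every fixed $\rho$ with $2\le\rho\le cb^{d-1}$, {\sc $(b,\rho)$-Gap Bandwidth} on $\cT_d$ cannot be solved in time $O(n^{cb/\log^2\rho})$. On the class of all trees the same holds, with an absolute constant $c$, for $2\le\rho\le2^{c\sqrt b}$.
\end{theorem}

The case $\rho=2$, $d=3$ already implies the theorem of~\cite{DL}. On the same trees of pathwidth $2$, even a ratio of $cb^2$ saves only a factor $O(\log^2b)$ in the exponent. Our two algorithms show that neither the exponent nor the range of $\rho$ in Theorem~\ref{thm:lower} can be improved, apart from the value of $c$.

\begin{theorem}\label{thm:tradeoff}
There is a deterministic algorithm that, given a tree $T$, an integer $b$ and $\rho\ge2$, finds a layout of bandwidth at most $\rho b$ or correctly reports that $\bw(T)>b$. It runs in time $f(b)n^{O(1+b/\log^2\rho)}$ for a computable function $f$.
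\end{theorem}

\begin{theorem}\label{thm:poly}
For every fixed $d$ there is a polynomial time algorithm that, given $T\in\cT_d$ and an integer $b$, finds a layout of bandwidth $O(b^d)$ or correctly reports that $\bw(T)>b$.
\end{theorem}

Thus, under ETH, the best ratio attainable in time $f(b)n^{O(1)}$ is $\Theta(b)$ on caterpillars, $\Theta(b^{2p-2})$ on trees of fixed pathwidth $p\ge2$, and $2^{\Theta(\sqrt b)}$ on all trees. In the first two cases, improving the ratio by a constant factor makes the exponent of $n$ jump from a constant to $\Theta(b/\log^2b)$.

The square in $\log^2\rho$ has the same source in both bounds. A ratio of $\rho$ corresponds to about $\log\rho$ rounds, each worth a constant factor. The rounds have to share the $\log n$ length scales of the tree, and they also have to share the $b$ paths that can pass any point of a layout.

\smallskip\noindent{\bf Related Work.}
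{\sc Bandwidth} on caterpillars of hair length three is W[$t$]-hard for all $t$~\cite{Bod}, and in fact XNLP-complete~\cite{BGNS}. These results concern exact solutions. Chudnovsky, Lokshtanov and Nevo~\cite{CLN} recently gave a parameterized approximation for general graphs, with ratio doubly exponential in $b$, and asked whether far smaller ratios are possible. In terms of $n$, polylogarithmic ratios are known for trees~\cite{Gupta}. Feige and Talwar~\cite{FT} obtain $O(\log n/\log\log n)$ for caterpillars, and show that doing better requires folding the backbone.

We use several earlier ideas. Cantor combs are due to Chung and Seymour~\cite{CS}. Encoding choices by shifts of long paths is the basis of the reduction in~\cite{DL}, and related problems on shifted strings appear in~\cite{BFN}. Gaps for caterpillars were amplified by nesting gadgets in~\cite{DFU}. Our use of codes to create a gap without a PCP is in the spirit of~\cite{Lin,KN}. Gluing along a sequence of small separators is also used in~\cite{CLN}, by a different method. Theorem~\ref{thm:poly} keeps the recursion of~\cite{DL} and a version of their rule for directing hairs. The gain there comes from how each hair is spread out.

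\section{Preliminaries}\label{sec:prelim}

Logarithms are binary and $[k]=\{1,\dots,k\}$. For a set $X$ of vertices of a tree, $\ball(X,x)$ is the set of vertices at distance at most $x$ from $X$.

\subsection*{Graph Classes}
A \emph{caterpillar} consists of a path, the \emph{backbone}, and further paths, the \emph{hairs}, each attached to the backbone by one end. Let $\cT_2$ be the class of caterpillars, and $\cT_1$ the class of those whose hairs are single vertices. For $d\ge3$, a tree $T$ is in $\cT_d$ if it has a path $P$ such that all components of $T-P$ are in $\cT_{d-2}$. These classes increase with $d$. A tree has pathwidth at most $p\ge1$ if and only if deleting some path leaves pathwidth at most $p-1$ (see~\cite[Section~4.1]{DL}). Hence $\cT_{2p-1}$ is the class of trees of pathwidth at most $p$.

\subsection*{Foldings and Bandwidth}
The \emph{load} of a map $g:V(G)\to\ZZ$ is the largest number of vertices with the same value. Its \emph{stretch} is the maximum of $|g(u)-g(v)|$ over the edges $uv$. A \emph{folding} is a map of stretch at most $1$.

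\begin{proposition}[Folklore]\label{prop:fold}
If $\bw(G)\le b$, then $G$ has a folding into $[0,n]$ of load at most $b$, so every ball of radius $x$ around a vertex has at most $b(2x+1)$ vertices. A map of stretch $\Lambda$ and load $L$ yields a layout of bandwidth at most $(\Lambda+1)L$.
\end{proposition}

For the first part, divide a layout by $b$ and round down. For the second, sort the vertices by value.

\subsection*{Hypothesis}
ETH~\cite{IPZ} states that for some $\delta>0$, satisfiability of 3-CNF formulas with $m$ variables cannot be decided in time $O(2^{\delta m})$.

\section{Lower Bounds}

In this section we prove Theorem~\ref{thm:lower} by a reduction from {\sc 3-SAT}. The numbers $b$ and $\rho$ are fixed, and only the formula grows.

\subsection{An Overview of the Reduction}

The tree is assembled from long paths called strands. A strand is divided into letters, and some letters are active, meaning that they carry a gadget. If the formula is satisfiable, the strands can be shifted so that at most $t$ of them are active at any point. If it is not, then any strands that run side by side are \emph{all} active at some point, however they are shifted, compressed or folded. This needs only about $2^{O(m/t)}$ letters per strand.

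The gadgets are made of smaller strands. A comb forces many strands to run side by side. If combs were placed directly on the active letters, then $t$ of them could overlap in a yes-instance, which is too many. We therefore insert $O(\log\rho)$ stages of zigzags first. At each of these stages a layout of a no-instance has two options. It can fold the zigzags, which multiplies the number of overlapping strands and so cannot go on for long. Or it can unfold them, which puts many strands out of step with each other. Combs on strands that are in step avoid each other, while combs on strands that are out of step are forced to overlap.

\subsection{Tools}

We view a tree as a metric space with edges of length $1$. A continuous map $\varphi$ from a tree or a real interval to $\RR$ is \emph{$\Delta$-regular} if every arc of length $x$ has an image of length between $x/\Delta$ and $\Delta x$.

For $B\ge4$, a layout of bandwidth at most $B$, extended linearly to the edges, is $B$-regular. The upper bound is clear. An arc of length $x\le3$ has a quarter of its length inside one edge, and a longer arc contains at least $x-1$ vertices. This gives the lower bound.

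A \emph{window} is a closed real interval. A set \emph{covers} a point or a window if its image contains it, and several sets \emph{share} a window if each covers it. An arc that covers a window $I$ contains a \emph{crossing} of $I$, that is, a subarc with image exactly $I$ whose ends map to the two ends of $I$. Under a $\Delta$-regular map a crossing has length at least $|I|/\Delta$.

For the rest of this subsection fix integers $K,\Delta\ge2$, and let $\gamma=\gamma(K,\Delta)=(2\Delta^2)^K$. A \emph{curve} is a $\Delta$-regular map on a real interval. The \emph{$s$-segment} with index $x\in\ZZ$ is $[xs,(x+1)s]$.

\begin{lemma}\label{lem:steer}
Suppose that at most $K$ curves share a window of length $3\Delta s$. Then each can be restricted to a subinterval of an $s$-segment so that they share a window of length $s/\gamma$. For one curve of our choice, we may prescribe the parity of the index of its segment.
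\end{lemma}

\begin{proof}
A crossing of the chosen curve contains two consecutive $s$-segments. Restrict the curve to the one of the right parity, and take a window of length $s/\Delta$ in its image. Now treat the other curves in turn. If the current window has length $\omega\le s$, a crossing of it contains an interval of length $\omega/(2\Delta)$ inside one segment. Restrict the curve to this interval, and take a window of length $\omega/(2\Delta^2)$ in its image.
\end{proof}

The next lemma builds a clock whose distorted copies can always be made to show the same time.

\begin{lemma}\label{lem:clock}
For every finite nonempty set $\Theta$ there are an integer $\Lambda\le(2|\Theta|)^{O_{K,\Delta}(1)}$ and an efficiently computable map $\theta:\ZZ\to\Theta$ of period $\Lambda$ with the following property. Suppose that at most $K$ curves share a window of length $\Lambda/\gamma$, and let $\theta^*\in\Theta$. Then each curve can be restricted to a subinterval of some $[x,x+1]$ with $\theta(x)=\theta^*$, so that they share a window of length $1/\gamma$.
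\end{lemma}

\begin{proof}
Write integers in base $G=6\Delta\gamma$. The value $\theta(x)$ will depend on the last $e$ digits of $x$, and $\Lambda=G^e$. Lemma~\ref{lem:steer} can be applied successively with $s=G^{e-1},\dots,G,1$. This fixes the digits of all the curves, one place at a time, starting with the most significant. At each place we control the parity of the digit of one curve.

We first define one bit of $\theta(x)$. Take a complete binary tree of depth $2K-1$, and assign a digit place to each inner node, with parents more significant than children. The integer $x$ walks down from the root, making move $0$ or $1$ according to the parity of its digit at the current node. The bit is the majority of its $2K-1$ moves.

Suppose we want this bit to have a given value for all curves. When we reach the place of a node $v$, we already know which curves visit $v$. If there are any, we give one of them the desired move. A curve that makes the wrong move at $v$ parts from that curve and never meets it again. So every curve makes at most $K-1$ wrong moves, and gets the desired bit.

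Use $\lceil\log|\Theta|\rceil+1$ such bits on disjoint sets of places, and map the bit strings onto $\Theta$.
\end{proof}

\begin{lemma}\label{lem:words}
Let $1\le t<K$. From a 3-CNF formula with $m$ variables one can compute, in time $2^{4m/t}m^{O_{K,\Delta}(1)}$, an integer $P\le2^{4m/t}m^{O_{K,\Delta}(1)}$ and sets $A_1,\dots,A_K\subseteq\ZZ$ of period $P$ such that:
\begin{enumerate}[(I)]
\item If the formula is satisfiable, there are integers $\sigma_1,\dots,\sigma_K$ such that every $x\in\ZZ$ has $x+\sigma_a\in A_a$ for at most $t$ indices $a$.
\item If it is unsatisfiable, and curves $\varphi_a$ with distinct indices $a\in[K]$ share a window of length $3\Delta P$, then each $\varphi_a$ can be restricted to a subinterval of some $[x_a,x_a+1]$ with $x_a\in A_a$, so that they share a window of length $1/\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $q$ be the least prime above $K$, and let $Q=3q$. Split the variables into $M=\lceil m/(t\lfloor\log q\rfloor)\rceil$ groups of size at most $t\lfloor\log q\rfloor$, numbered from $0$. For each group fix a map from $\FF_q^t$ onto its truth assignments. Note that $Q^M\le Q\cdot2^{4m/t}$.

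For a set $F\subseteq[K]$ of size $t+1$ we \emph{decode} digits $(\xi_a)_{a\in F}$ in $\ZZ_Q$ as follows. Let $a_0=\min F$, and write $\xi_a-\xi_{a_0}\equiv3y_a+\varepsilon_a\pmod Q$ with $y_a\in\FF_q$ and $\varepsilon_a\in\{-1,0,1\}$. This representation is unique. Interpolate a polynomial of degree at most $t$ through the points $(a,y_a)$, and read its $t$ nonconstant coefficients as an assignment. Digits in place $j$ of base $Q$ expansions are decoded to an assignment of group $j$.

A \emph{test} consists of a set $Y\subseteq\{0,\dots,M-1\}$ of at most $3\cdot2^K$ places, and a digit $\xi_{a,j}$ for each $a\in[K]$ and $j\in Y$. We require that for every $F$ of size $t+1$, the partial assignment that $F$ decodes from these digits falsifies a clause. Let $\Theta$ consist of the polynomially many tests and one dummy element. Take $\Lambda$ and $\theta$ from Lemma~\ref{lem:clock}, and let $P=\Lambda Q^M$. Put $x$ in $A_a$ if $\theta(x)$ is a test $(Y,\xi)$ and, for all $j\in Y$, digit $j$ of $\lfloor x/\Lambda\rfloor\bmod Q^M$ equals $\xi_{a,j}$.

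(I) Encode group $j$ of a satisfying assignment by the nonconstant coefficients of a polynomial $p_j$ over $\FF_q$ of degree at most $t$. Let $\sigma_a=\Lambda\sum_j3p_j(a)Q^j$, where $0\le p_j(a)<q$. All the numbers $x+\sigma_a$ have the same value of $\theta$. Modulo $Q$, digit $j$ of $\lfloor(x+\sigma_a)/\Lambda\rfloor$ is the sum of digit $j$ of $\lfloor x/\Lambda\rfloor$, the number $3p_j(a)$, and a carry in $\{0,1\}$. Decoding therefore gives $y_a=p_j(a)-p_j(a_0)$, so every $F$ recovers the satisfying assignment. Hence no $t+1$ indices can match a test.

(II) Apply Lemma~\ref{lem:steer} with $s=\Lambda$. This fixes $X_a=\lfloor x_a/\Lambda\rfloor$ for each curve. Set $X_a=0$ for unused indices. Each $F$ decodes a full assignment from the digits of the $X_a$. This assignment falsifies a clause, and at most three places witness this. These places, taken over all $F$, together with the digits of the $X_a$ in them, form a test $\theta^*$. Now apply Lemma~\ref{lem:clock}.
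\end{proof}

\subsection{Gadgets}

\begin{definition}
A \emph{template} of width $w$ is a tree $H$ with two terminals and a map $u:V(H)\to\{0,\dots,w\}$ such that the terminals have values $0$ and $w$, and adjacent vertices differ by exactly $1$. The \emph{spine} is the path between the terminals. The \emph{cell} of an edge is the unit interval between the values of its ends. The \emph{thickness} is the largest number of edges with the same cell.
\end{definition}

We extend $u$ linearly to the edges. It describes the intended folding of $H$. The lemmas below describe what happens under arbitrary regular maps.

\subsubsection*{Zigzags}
For $a\ge0$ let $s_a=(8K\Delta^2)^a$, and let $w$ be a multiple of $s_K$. The \emph{zigzag template} with index $a\in[K]$ is a path. It traverses $[0,s_a]$ forwards, backwards and forwards again, then does the same on $[s_a,2s_a]$, and so on up to $w$. Its thickness is $3$.

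\begin{lemma}\label{lem:zigzag}
Suppose that $k$ zigzag templates with distinct indices have $\Delta$-regular maps under which they share a window of length $4\Delta s_K$. Then there is a window of length $1$ such that each of its points is covered by all $k$ templates, and moreover either by at least $5k/4$ edges or by edges with at least $k/4$ different cells.
\end{lemma}

\begin{proof}
Direct each template from its first terminal to its second, and take a crossing $J_a$ of the window. After reflecting $\RR$ if necessary, at least $k/2$ crossings go from left to right. We process these in decreasing order of index. We maintain that each unprocessed $J_a$ is a left-to-right crossing of the current window $I$, and that $|I|\ge4\Delta s_a$ for all unprocessed $a$. Both $I$ and the arcs $J_a$ only shrink.

Let $a$ be the next index. The arc $J_a$ has length at least $4s_a$, so it contains a whole backward stretch. The image $I'$ of this stretch has length at least $s_a/\Delta$. Let $D$ be a crossing of $I'$ inside the stretch.

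Suppose $D$ goes from right to left. Then the parts of $J_a$ before and after $D$ both cover $I'$. They have no edge in common, because $|D|>1$. So every point of $I'$ is covered by two edges of this template. Call $a$ \emph{folded}, and continue with the window $I'$.

Suppose $D$ goes from left to right. Cut $I'$ into $2K$ equal windows $I^1,\dots,I^{2K}$, from left to right. The arc $D$ contains left-to-right crossings $D^1,\dots,D^{2K}$ of them, in this order, each of length at least $4s_{a-1}$. Likewise every other unprocessed $J_{a'}$ contains crossings $J_{a'}^1,\dots,J_{a'}^{2K}$. Say that $a'$ \emph{spoils} $g$ if $u(D^g)$ and $u(J_{a'}^g)$ are within distance $1$. From $D^g$ to $D^{g'}$ with $g'\ge g+2$, the value of $u$ drops by at least $4s_{a-1}$. Along template $a'$ it never drops by more than $s_{a'}\le s_{a-1}$. So $a'$ spoils at most two values, and some $g$ is not spoiled at all. Continue with $I^g$, $J_a=D^g$ and $J_{a'}=J_{a'}^g$, and call $a$ \emph{separated}.

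In both cases the new window has length at least $4\Delta s_{a-1}\ge1$. At the end, at least $k/4$ indices are folded or at least $k/4$ are separated. The first case gives $5k/4$ edges. In the second, the sets $u(J_a)$ of the separated indices are pairwise more than $1$ apart, which gives $k/4$ cells.
\end{proof}

\subsubsection*{Combs}
Fix an integer $r\ge2$ and let $\tau=3r+1$. The next gadget is a folded Cantor comb with bundles of $r$ hairs. Give its spine edges \emph{weight} $1$ and its hair edges weight $2/r$.

\begin{lemma}\label{lem:comb}
There are $\varepsilon>0$ and a template $H$ of thickness at most $\tau$, the \emph{comb}, both depending only on $r$ and $\Delta$, such that $H$ is a caterpillar with its spine as backbone and the following holds. Under every $\Delta$-regular map, the image of the spine contains a window of length $\varepsilon$ that is shared by edges of total weight at least $r$.
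\end{lemma}

\begin{proof}
Let $H_0$ be one edge. Given $H_k$ of width $w$, the spine of $H_{k+1}$ runs through a copy of $H_k$ from $0$ to $w$, along a straight path to a vertex $v$ at $2w$, and through a reflected copy of $H_k$ back to $w$. Call this part of the spine the \emph{core}. Let $L$ exceed $\Delta^2$ times its length. The spine ends with a straight path from $w$ to $2w+L$. Attach to $v$ a bundle of $r$ hairs, running from $2w$ to $2w+L$. By induction $H_k$ has thickness at most $r+1+2k$. Let $H=H_r$ and $\varepsilon=1/(\Delta(2|E(H)|+1))$.

Let $\varphi$ be $\Delta$-regular on $H$. The endpoints of the images of the edges cut $\RR$ into open intervals. Call a point \emph{good} if it lies in such an interval of length at least $\varepsilon$. An edge that covers a good point covers its whole interval, and every edge covers some good point. We show that the spine of each copy of $H_k$ covers a good point that is covered by weight at least $k$ within that copy. This is clear for $k=0$.

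In a copy of $H_{k+1}$, let $y_1,y_2$ be such points for its two copies of $H_k$. Suppose $\varphi(v)$ lies between them. Every hair at $v$ has an image of length at least $L/\Delta>|y_1-y_2|$, so it covers $y_1$ or $y_2$. One of the two points thus gains $r/2$ hair edges. Otherwise some $y_i$ lies between $\varphi(v)$ and $y_{3-i}$. Then $y_i$ is covered by the part of the core outside copy $i$, and it gains a spine edge.
\end{proof}

\subsubsection*{Blocks}
Let $w_H$ be the width of the comb. A \emph{block} is either the comb or a straight path of width $w_H$. Suppose each index $a\in[K]$ is given a block and a \emph{label} $l(a)\in[K]$. Let $G=\lceil2K\tau\Delta w_H/\varepsilon\rceil$, and let $w$ be a multiple of $w_HG^K$. The \emph{block template} with index $a$ is defined as follows. Divide $[0,w]$ into slots of width $w_HG^{l(a)}$. Every slot whose number is $a$ modulo $K$ holds the block of $a$, with each edge subdivided into $G^{l(a)}$ edges of the same weight as the original. The other slots hold straight paths. The slots are joined at their terminals.

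Two templates with the same label have their blocks in disjoint sets of cells. Different labels have the opposite effect.

\begin{lemma}\label{lem:blocks}
Suppose that block templates with distinct labels have $\Delta$-regular maps under which their spines share a window of length $G^{K+1}$. Then there is a window of length $1$ each of whose points is covered by a block of every one of these templates. If this block is a comb, its edges covering the point have total weight at least $r$.
\end{lemma}

\begin{proof}
Process the templates in decreasing order of label. When we come to label $l$, the window will have length at least $\varepsilon G^{l+1}\ge2K\tau\Delta w_HG^l$. The spine has length at most $\tau w_HG^l$ within each slot. So a crossing passes through $K$ consecutive whole slots, and contains the spine of a block. If the block is a comb, Lemma~\ref{lem:comb}, scaled by $G^l$, gives a suitable subwindow of length $\varepsilon G^l\ge1$. If it is a path, take its image, which is at least as long. Continue with this window.
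\end{proof}

\subsection{The Reduction}

The parameters of the reduction are integers $t\ge1$, $r\ge2$ and $B\ge\max(4,r)$. We first choose a \emph{scheme}, which does not depend on the formula, and then build the tree.

\subsubsection*{The Scheme}
A scheme has stages $1,\dots,S$, and we put $\Delta=B\tau^S$. Stage $i$ has a finite set of \emph{kinds}, and a template $H_a$ of width $w_i$ for each kind $a$. Every template edge is \emph{plain}, \emph{leafy} or \emph{live}. Stage $1$ has one kind. The kinds of stage $i+1$ are the pairs $(a,e)$, where $a$ is a kind of stage $i$ and $e$ is a live edge of $H_a$. The \emph{history} of the first kind is empty, and the history of $(a,e)$ is the history of $a$ followed by the cell of $e$.

Let $K_i>t$ bound the number of kinds of stage $i$, and number these kinds by indices in $[K_i]$. In a \emph{zigzag stage} the $H_a$ are the zigzag templates for $K=K_i$, and all their edges are live. In a \emph{block stage} they are block templates, and the edges outside the blocks are plain. We take $w_i$ so large that $w_i/\gamma(K_i,\Delta)$ is at least the window length required by Lemma~\ref{lem:zigzag} or~\ref{lem:blocks}. We use two schemes.

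\emph{The scheme for $\cT_d$.} Let $z$ be the least integer with $(5/4)^z>4B/r$. There are $d$ block stages, with $z$ zigzag stages between each two consecutive ones, so $S=d+(d-1)z$. Every kind has a \emph{type}, and the first kind has type $d$. In a zigzag stage, $(a,e)$ inherits the type of $a$. In a block stage, two kinds get the same label exactly when they have the same history. For a kind of type $1$ the block is a path, and its edges are leafy. For a kind of type $j\ge2$ the block is the comb. Its spine edges have type $j-1$ and its hair edges have type $j-2$. Edges of type $0$ are plain, and edges of positive type are live. Types decrease in each block stage, so stage $S$ has no live edges.

\emph{The scheme for all trees.} Here $r=2$, and there are $S=\lceil\log B\rceil+2$ stages, all of them block stages. All kinds of a stage have different labels, and all blocks are combs. Comb edges are live, except in stage $S$, where they are plain.

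Let $E_i$ be the total number of template edges in stage $i$. Put $\varepsilon_0=1/B$, $\varepsilon_i=1/(2E_i+1)$ and $C_i=\lceil7\Delta/\varepsilon_{i-1}\rceil$.

\subsubsection*{The Strands}
For each stage $i$, apply Lemma~\ref{lem:words} to the formula with $K=K_i$. This gives a period $P_i$, and a set $A_a$ for each kind $a$ of the stage. Define
\[L_{S+1}=\lceil12B/\min_i\varepsilon_i\rceil,\qquad\lambda_i=w_iL_{i+1},\qquad L_i=(C_i+3)P_i\lambda_i.\]
A \emph{strand} of a kind $a$ of stage $i$ is a tree with two terminals, and again we call the path between them its spine. It is the concatenation of a \emph{slack path} with $2P_i\lambda_i$ edges, \emph{letters} numbered $0,\dots,C_iP_i-1$, and a second such slack path. Letter $x$ is \emph{active} if $x\in A_a$. An inactive letter is a path with $\lambda_i$ edges. An active letter is a copy of $H_a$ in which each edge $e$ is replaced as follows.
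\begin{itemize}
\item A plain edge becomes a path with $L_{i+1}$ edges.
\item A leafy edge becomes such a path with $r$ leaves attached to each inner vertex.
\item A live edge becomes a strand of kind $(a,e)$, whose first terminal is the end of $e$ with the smaller value of $u$.
\end{itemize}
The output $T$ is the strand of stage $1$. For a fixed scheme it has $O(\prod_iP_i)\le2^{4Sm/t}m^{O(1)}$ vertices, and it can be built in time $2^{4Sm/t}m^{O(1)}$.

Under the first scheme $T\in\cT_d$. Indeed, by induction from the last stage, the trees hanging from the spine of a strand of type $j$ are leaves if $j=1$, hairs if $j=2$, and members of $\cT_{j-2}$ if $j\ge3$. The only new such trees at a stage are leaves and the hairs of combs, and for $j\ge3$ the latter become concatenations of strands of type $j-2$.

All templates have thickness at most $\tau$. So, by the same induction, the spine of a strand of stage $i$ has length between $L_i$ and $\tau^{S+1-i}L_i$. The spine of each of its letters has length between $\lambda_i$ and $\tau^{S+1-i}\lambda_i$.

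\subsection{Correctness}

\begin{lemma}\label{lem:yes}
If the formula is satisfiable, then $\bw(T)=O(St+dr)$ under the first scheme, and $\bw(T)=O(St)$ under the second. The implied constants are absolute.
\end{lemma}

\begin{proof}
We construct a folding in which every strand of stage $i$ spans an interval of length $L_i$, with its first terminal at the left end. Suppose that this interval is given for a strand of kind $a$, and let $\sigma_a$ be as in Lemma~\ref{lem:words}(I). Each letter spans length $\lambda_i$. The first slack path spans a length between $P_i\lambda_i$ and $2P_i\lambda_i$, chosen so that letter $x$ starts at a position congruent to $(x-\sigma_a)\lambda_i$ modulo $P_i\lambda_i$. The two slack paths together span $3P_i\lambda_i$. Each of them can be laid out with at most two vertices per position. Inside an active letter we follow the map $u$, scaled by $L_{i+1}$, and recurse. All other paths are laid out straight, and each leaf is put at the position of its neighbour.

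Fix a non-integer point $y$. We claim that the strands of stage $i$ that span $y$ have distinct kinds and a common history. Assume this for stage $i$. By Lemma~\ref{lem:words}(I) with $x=\lfloor y/\lambda_i\rfloor$, at most $t$ of them span $y$ with an active letter. These letters start at the same multiple of $\lambda_i$. So their template edges that span $y$ all have the same cell, and the claim follows for stage $i+1$.

Now count the template edges that span $y$. A zigzag stage has at most $3t$ of them. In a block stage of the first scheme the active letters have a common label, so at most one of them has a block at $y$. Such a stage has at most $t+\tau$ edges at $y$, and at most one is leafy. A stage of the second scheme has at most $7t$.

Each of these edges accounts for at most one slack path, inactive letter, plain path or leafy path spanning $y$, and the first strand accounts for one more. Such a path puts at most two vertices at any position, or $r+1$ if it is leafy. Taking $y=x\pm\frac12$ bounds the load at an integer $x$, and Proposition~\ref{prop:fold} completes the proof.
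\end{proof}

For the converse, assume that the formula is unsatisfiable and that $\alpha$ is a layout of $T$ of bandwidth at most $B$. Call a set of template edges of stage $i$ \emph{stacked} if we can choose, for each of them, one of its replacements in $T$ so that their spines share a window of length $\varepsilon_iL_{i+1}$ under $\alpha$. In particular this defines stacked sets of kinds of stage $i+1$. The single kind of stage $1$ is also regarded as stacked, since the spine of $T$ covers a window of length $\varepsilon_0L_1$.

\begin{lemma}\label{lem:space}
A stacked set has at most $2B$ edges, and at most $2B/r$ leafy edges.
\end{lemma}

\begin{proof}
The window has length $W\ge12B$. The spines are internally disjoint, and each has at least $W/B-3\ge3W/(4B)$ inner vertices in the window. These vertices and their leaves occupy at most $W+2B+1\le3W/2$ positions.
\end{proof}

\begin{lemma}\label{lem:transfer}
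Let $\mathcal A$ be a stacked set of kinds of stage $i$. The templates $H_a$ with $a\in\mathcal A$ have $\Delta$-regular maps such that
\begin{enumerate}[(I)]
\item their spines share a window of length $w_i/\gamma(K_i,\Delta)$, and
\item every window of length $1$ has a point such that the edges covering it form a stacked set.
\end{enumerate}
\end{lemma}

\begin{proof}
The chosen strands share a window of length $\varepsilon_{i-1}L_i\ge7\Delta P_i\lambda_i$. The image of a slack path has length at most $2BP_i\lambda_i$. So without their slack paths the spines still share a window of length $3\Delta P_i\lambda_i$. Parametrize each remaining spine so that $[x,x+1]$ maps linearly onto the spine of letter $x$, and compose with $\alpha/\lambda_i$. By the bounds on spine lengths, these maps are $\Delta$-regular. Lemma~\ref{lem:words}(II) gives an active letter in each strand such that the spines of these letters share a window of length $\lambda_i/\gamma(K_i,\Delta)$ under $\alpha$.

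Map each edge of $H_a$ linearly onto the spine of its replacement in that letter, and compose with $\alpha/L_{i+1}$. These maps are $\Delta$-regular and satisfy (I). A window of length $1$ contains an open interval of length $\varepsilon_i$ with no endpoint of the image of an edge. Any point of that interval satisfies (II).
\end{proof}

\begin{lemma}\label{lem:no}
If the formula is unsatisfiable, then $\bw(T)>B$ under the second scheme. The same holds under the first scheme if $2B<(r/16)^d$.
\end{lemma}

\begin{proof}
Suppose that $\alpha$ exists. In the second scheme, Lemmata~\ref{lem:transfer} and~\ref{lem:blocks} turn $k$ stacked kinds into at least $2k$ stacked comb edges. After $S$ stages we have $2^S>2B$ stacked edges, contrary to Lemma~\ref{lem:space}.

In the first scheme, suppose we enter a block stage with $k$ stacked kinds that have the same type $j$ and distinct histories. Initially $k=1$ and $j=d$. We track the quantity $kr^j$. Apply Lemmata~\ref{lem:transfer} and~\ref{lem:blocks}. If $j=1$, we get $k$ stacked leafy edges, so $kr^j\le2B$, and we stop.

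If $j\ge2$, we get stacked comb edges of total weight at least $kr$. They include $kr/2$ spine edges or $kr^2/4$ hair edges. Either way we have $k'\ge r/2$ stacked edges of one type $j'<j$, with $k'r^{j'}\ge kr^j/4$. If $j'=0$, then $k'r^{j'}\le2B$, and we stop.

Otherwise we pass through the next $z$ zigzag stages, using Lemmata~\ref{lem:transfer} and~\ref{lem:zigzag}. At each stage the new stacked set contains an edge of every template of the old one. So neither the number of kinds nor the number of histories decreases. The first alternative of Lemma~\ref{lem:zigzag} cannot occur every time, because $(5/4)^zr/2>2B$. Once the second occurs, there are at least $k'/4$ histories. We keep one kind for each history and enter the next block stage.

The tracked quantity starts at $r^d$, loses a factor of at most $16$ in each of at most $d$ rounds, and is at most $2B$ when we stop. This contradicts $2B<(r/16)^d$.
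\end{proof}

\subsection{Consequences}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $C$ be a large absolute constant. For $\cT_d$ use the first scheme with
\[B=\lceil\rho b\rceil,\qquad r=\lfloor b/(Cd)\rfloor,\qquad t=\lfloor b/(CS)\rfloor.\]
Here $S$ depends only on $d$, $B$ and $r$, and $S=O_d(\log\rho)$ because $B/r=O_d(\rho)$. If $c$ is small enough, then $r\ge2$, $t\ge1$ and $2B<(r/16)^d$. By Lemmata~\ref{lem:yes} and~\ref{lem:no}, a satisfiable formula gives $\bw(T)\le b$, and an unsatisfiable one gives $\bw(T)>\rho b$.

Let $x=\max(1,cb/\log^2\rho)$. An algorithm with running time $O(n^x)$ would decide satisfiability in time $2^{4xSm/t}m^{O(1)}$. We have $4xS/t=O_d(c+\log^2\rho/b)$. For small $c$ this is below the constant $\delta$ of ETH.

For all trees, the case $d=3$ covers $\rho\le b$. For $b<\rho\le2^{c\sqrt b}$ use the second scheme, with the same formulas for $B$ and $t$. Then $S=O(\log\rho)$ and $\log^2\rho/b\le c^2$, and the same calculation applies.
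\end{proof}

\section{Approximation Algorithms}

We prove Theorem~\ref{thm:tradeoff} in Section~\ref{sec:trees} and Theorem~\ref{thm:poly} in Section~\ref{sec:cat}. The two proofs are independent, and neither uses the notation of the reduction.

\subsection{A Trade-off for the Bandwidth of Trees}\label{sec:trees}

Fix an integer $\ell$ with $1\le\ell\le\sqrt b$. We obtain ratio $2^{O(\ell)}$ in time $f(b)n^{O(b/\ell^2)}$. The idea is to cut an optimal folding recursively along separators of size $O(b/\ell)$. Each resulting part either lives on a scale that is smaller by a factor $n^{1/\ell}$, or has a load that is smaller by $b/\ell$. The recursion therefore has depth $O(\ell)$. Solutions for the parts can be glued at a constant factor loss even if they agree only roughly. This allows us to describe each part by $O(b/\ell)$ numbers of size about $n^{1/\ell}$, and to try all descriptions. Put
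\[\kappa=\lceil b/\ell\rceil\ge\ell,\quad K=66\kappa,\quad\Lambda^*=21^{16\ell},\quad R=200b(\Lambda^*)^2,\quad D=4bR,\quad\nu=\lceil n^{1/\ell}\rceil.\]
Let $s_i=\nu^{\ell-i}$ for $0\le i\le\ell$, and let $s_{\ell+1}=1$. We reject $T$ if some ball violates Proposition~\ref{prop:fold}. We may assume $\nu>2^\ell D$, since otherwise $n$ is bounded in terms of $b$. Then $n\ge s_0/2^\ell>Ds_1$.

\subsubsection*{Tasks and Gluing}

A \emph{task} $(U,j,\Pi)$ consists of a set $U\subseteq V(T)$, a \emph{level} $j\in\{0,\dots,\ell\}$, and an interval $\Pi(v)$ for each $v\in U$. A \emph{$\Lambda$-solution} is a map $g:U\to\ZZ$ with stretch at most $\Lambda$ on $T[U]$ and load at most $\Lambda b$, such that each $g(v)$ is within $\Lambda s_{j+1}$ of $\Pi(v)$. When the level is clear we write $s=s_{j+1}$.

A \emph{chain} for the task is a sequence
\[\emptyset=A_0=A_0'\subseteq A_1\subseteq A_1'\subseteq\dots\subseteq A_M=A_M'=U\]
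in which each $A_a$ has distance more than $Rs$ from $U\setminus A_a'$ in $T[U]$. Its \emph{links} are the sets $U_a=A_a'\setminus A_{a-1}$ for $a\in[M]$. The $a$-th \emph{overlap} is $U_a\cap U_{a+1}=A_a'\setminus A_a$.

\begin{lemma}\label{lem:glue}
Let $\Lambda\le\Lambda^*$ be a positive integer. Suppose we are given a chain and maps $g_a:U_a\to\ZZ$ such that
\begin{enumerate}[(I)]
\item each $g_a$ is a $\Lambda$-solution of the task restricted to $U_a$,
\item $|g_a-g_{a+1}|\le10\Lambda s$ on the $a$-th overlap, and
\item $g_a(U_a)\subseteq[z_a,z_{a+3})$ for some integers $z_1\le z_2\le\cdots$.
\end{enumerate}
Then a $21\Lambda$-solution of the task can be computed in polynomial time.
\end{lemma}

\begin{proof}
Let $\eta=10\Lambda s$. Let $\omega$ be a triangle wave with slopes $\pm\frac12$ that oscillates between $-2\eta$ and $2\eta$. Its period is $16\eta$. The map $\psi(x)=x+\lfloor\omega(x)\rfloor$ on $\ZZ$ is $2$-Lipschitz and at most two-to-one. Let $\tilde g_a=\psi\circ g_a$ for even $a$, and $\tilde g_a=g_a$ for odd $a$. On the $a$-th overlap put $h=\tilde g_a-\tilde g_{a+1}$. Call an edge $uv$ inside this overlap a \emph{switch} if $h(u)\ge0>h(v)$. Since $h$ changes by at most $3\Lambda$ along an edge, $|h|\le3\Lambda$ at both ends of a switch.

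Every path in $T[U]$ from $A_a$ to $U\setminus A_a'$ contains a switch. Indeed, it has a subpath with at least $Rs$ vertices inside the overlap. On this subpath, the one of $g_a,g_{a+1}$ with even index takes at least $Rs/(\Lambda b)\ge20\eta$ values, in steps of at most $\Lambda$. It therefore comes within $\Lambda$ of a maximum point of $\omega$ and of a minimum point. There $\lfloor\omega\rfloor$ is above $\eta$ and below $-\eta$, respectively. By (II), $h$ takes both signs.

Let $C_a$ be the set of vertices reachable from $A_a$ in $T[U]$ without using a switch of the $a$-th overlap. Then $A_a\subseteq C_a\subseteq A_a'$. Define $g=\tilde g_a$ on $C_a\setminus C_{a-1}$, which is a subset of $U_a$. An edge that leaves $C_a$ is a switch, and its ends are mapped by $\tilde g_a$ and $\tilde g_{a+1}$. Hence $g$ has stretch at most $5\Lambda$. By (III), every integer is in the range of at most three maps $g_a$. So the odd links contribute load at most $3\Lambda b$, and the even links at most $6\Lambda b$. Finally, $g(v)$ is within $\Lambda s+2\eta=21\Lambda s$ of $\Pi(v)$.
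\end{proof}

\subsubsection*{Short Descriptions}

We use nested partitions of $V(T)$ into connected \emph{clusters}. The only cluster of level $0$ is $V(T)$, and the clusters of levels $\ell$ and $\ell+1$ are single vertices. For $i=\ell-1,\dots,1$, contract the clusters of level $i+1$, root the resulting tree, and repeatedly cut off a minimal rooted subtree that holds at least $s_i$ vertices of $T$. Merge what is left with an adjacent part. The parts are the clusters of level $i$. This step increases the largest diameter by at most $3s_i$, so clusters of level $i$ have diameter at most $6s_i$.

We note two consequences. By Proposition~\ref{prop:fold}, a ball of radius $xs_i$ with $x\ge1$ meets $O(bx)$ clusters of level $i$. Also, every cluster of level $j<\ell$ has more than $Ds_{j+1}$ vertices.

\begin{definition}\label{def:desc}
A \emph{description} of $U\subseteq V(T)$ at level $j$ consists of a set $Z_i$ of clusters of level $i$, called \emph{markers}, for each $0\le i\le j+1$. Identifying $Z_i$ with its union, we require that
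\begin{enumerate}[(i)]
\item $U$ is a union of clusters of level $j+1$,
\item $U\subseteq\ball(Z_i,2Ds_i)$ for all $i\le j$, and
\item if an edge $uv$ with $u\in U$ and $v\notin U$ lies inside a cluster of level $j$, then $u$ is in the \emph{fine zone} $\ball(Z_{j+1},Ds_{j+1})$.
\end{enumerate}
\end{definition}

For the analysis assume $\bw(T)\le b$, and fix a folding $\pi:V(T)\to[0,n]$ of load at most $b$. Let $\beta(U)$ be the load of $\pi$ on $U$. Let $Q_i(v)$ be the smallest interval that has multiples of $s_i$ as endpoints and contains the image under $\pi$ of the level $i$ cluster of $v$. It has length at most $8s_i$, and $Q_{i+1}(v)\subseteq Q_i(v)$. The \emph{task of a described set} $U$ has the level $j$ of the description, and
\[\Pi(v)=[\min\pi(U),\max\pi(U)]\cap\begin{cases}Q_{j+1}(v)&\text{if $v$ is in the fine zone,}\\Q_j(v)&\text{otherwise.}\end{cases}\]

\begin{lemma}\label{lem:list}
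Without knowing $\pi$, one can compute in time $f(b)n^{O(b/\ell^2)}$ a list of tasks that includes the task of every described set with at most $K+1$ markers.
\end{lemma}

\begin{proof}
In this proof, ``few'' means bounded by a computable function of $b$. A marker of level $i$ at distance more than $2Ds_i$ from $U$ can be dropped without changing the task. After this, (ii) shows that each marker of level $i\ge1$ is within $4Ds_{i-1}$ of $Z_{i-1}$. Given $Z_{i-1}$, there are thus $O(KbD\nu)$ choices for it.

Given the markers, an edge leaving $U$ either joins two of the few clusters of level $j$ near $Z_j$, or joins two of the few clusters of level $j+1$ near $Z_{j+1}$. Two clusters are joined by at most one edge. Since $U$ is determined up to complement by the edges leaving it, there are few choices for $U$.

There are $O(n^2)$ choices for $\min\pi(U)$ and $\max\pi(U)$. Next we guess $Q_0,\dots,Q_j$ on $U$, in this order, and then $Q_{j+1}$ on the part of $U$ in the fine zone. There are few choices for $Q_0$. For each marker of level $i\ge1$ pick a vertex $v\in U$ within $2Ds_i$ of it. Given $Q_{i-1}(v)$, there are $O(\nu)$ choices for $Q_i(v)$. As $\pi$ has stretch at most $1$, there are then few choices for $Q_i$ on the few clusters within $2Ds_i$ of this marker.

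In total there are $f(b)n^2\nu^{O(K)}$ choices, and $\nu^K\le2^Kn^{O(b/\ell^2)}$.
\end{proof}

\subsubsection*{Splitting}

A \emph{split} of a described set $U$ is a chain for its task, together with descriptions of the sets $A_a,A_a'$ and of the links, each with at most $K+1$ markers. We require that for every $\Lambda\le\Lambda^*$, \emph{any} $\Lambda$-solutions of the tasks of the links satisfy (I)--(III) of Lemma~\ref{lem:glue}, with $|z_a|=O(Rn)$.

\begin{lemma}\label{lem:split}
Let $U$ be described at level $j<\ell$ with at most $K$ markers. By splitting $U$, then its links, and so on to depth at most $8$, we can reach described sets with at most $K$ markers, each of which is empty, or has level $j+1$, or has level $j$ and load at most $\beta(U)-\kappa$.
\end{lemma}

\begin{proof}
Call $(A,X)$ a \emph{cut} of $U$ if $A\subseteq U$ and every vertex of $A$ with a neighbour in $U\setminus A$ belongs to $X$. We thicken a cut using clusters of level $j+1$. Let $\bar A$ be the union of the clusters that meet $A$. Let $\bar A'$ be $\bar A$ together with the clusters in $U$ that meet $\ball(X,(R+6)s)$. A cluster that meets both $A$ and $U\setminus A$ meets $X$. Hence every edge from $\bar A$ to $U\setminus\bar A$ starts within $6s$ of $X$, and $\bar A$ has distance more than $Rs$ from $U\setminus\bar A'$ in $T[U]$. Moreover,
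\begin{equation}\label{eq:thick}
A\subseteq\bar A\subseteq\bar A'\subseteq A\cup\ball(X,2Rs),
\end{equation}
and the edges of $T[U]$ that leave $\bar A$ or $\bar A'$ lie in $\ball(X,2Rs)$.

Add the clusters that meet $X$ to $Z_{j+1}$. The markers then describe $\bar A$, $\bar A'$ and $U\setminus\bar A$. The intervals of the new tasks are contained in the old intervals, which gives (I). On $\bar A'\setminus\bar A$ they are contained in $Q_{j+1}$, which gives (II), since $8s+2\Lambda s\le10\Lambda s$. With only two links, (III) is trivial. So every cut gives a split with links $\bar A'$ and $U\setminus\bar A$, provided that there are not too many markers.

\emph{Step 1: Reducing the number of markers.} Choose a representative vertex in each marker. By taking a weighted centroid $c$ of $T$, we can divide the components of $T-c$ into two sides, each with at most $2K/3$ representatives. Split along the cut $(A,\{c\})$, where $A$ is the part of $U$ in the first side or at $c$. Give each link only the markers represented on its own side, and the clusters of levels $0,\dots,j+1$ that contain $c$. A vertex on that side is at least as close to the cluster of $c$ as to any omitted marker of the same level. All other vertices of the link are in $\ball(c,2Rs)$. So these are descriptions, and no vertex of a link leaves the fine zone. Each link has at most $2K/3+\ell+1\le46\kappa$ markers. From now on $U$ denotes one of these two links.

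\emph{Step 2: A long chain.} We define positions $-1=y_0<y_1<\cdots$ and sets $X_i\subseteq U$ of size less than $2\kappa$. If fewer than $2\kappa$ vertices of $U$ are at position $y_i$, let $X_i$ consist of them, and let $y_{i+1}=y_i+1$. Otherwise call $i$ \emph{crowded}. Let $y_{i+1}$ then be the least $y>y_i$ such that $T[U]$ has no $2\kappa$ disjoint paths from position $y_i$ to position $y$, and let $X_i$ be a separator given by Menger's theorem. In both cases $X_i$ meets every path of $T[U]$ from a position at most $y_i$ to a position at least $y_{i+1}$, and we may assume $\pi(X_i)\subseteq[y_i,y_{i+1}]$.

For crowded $i$ there are $2\kappa$ disjoint paths in $T[U]$ that each visit all positions of $[y_i,y_{i+1})$. Extend them to a partition of $T$ into $2\kappa$ subtrees. Colour $\kappa$ of the subtrees red and the others blue, and call this \emph{colouring $i$}. Let $Y_i$ contain one end of each of the $2\kappa-1$ edges between the subtrees. Every component of $T-Y_i$ is monochromatic. At each position of $[y_i,y_{i+1})$, each colour has at most $\beta(U)-\kappa$ vertices of $U$. If $i$ is not crowded, colour everything red and let $Y_i=\emptyset$.

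Let $F_i$ consist of $X_i$ and the components of $T[U]-X_i$ that lie entirely at positions below $y_{i+1}$. Then $(F_i,X_i)$ is a cut. The set $F_i$ contains all vertices of $U$ at positions up to $y_i$, and none beyond $y_{i+1}$. Let $i_0=0$, and let $i_{a+1}$ be the least index with $y_{i_{a+1}}\ge y_{i_a+1}+3Rs$. Let $M$ be least with $y_{i_M}>n$. By~\eqref{eq:thick}, the sets $A_a=\bar F_{i_a}$ and $A_a'=\bar F_{i_a}'$ form a chain.

Each of these sets, and each link, receives the markers for the cuts that bound it. Then (I) and (II) hold as before. A $\Lambda$-solution for $U_a$ stays within $Rs$ of $[y_{i_{a-1}},y_{i_a+1}+2Rs]$, because this interval contains $\pi(U_a)$. So (III) holds with $z_a=y_{i_{a-1}}-Rs$.

\emph{Step 3: Separating the short components.} Fix a link $U_a$, and write $p=i_{a-1}$ and $q=i_a$. Then $q\ge p+2$ and $y_{q-1}<y_{p+1}+3Rs$. Let
\[\mathcal I=\{p,p+1,q-2,q-1,q\},\qquad X=\bigcup_{i\in\mathcal I}(X_i\cup Y_i).\]
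Add the markers for $X$. They include those added in Step 2, and $|X|\le20\kappa$, so there are at most $K$ markers in all.

The set $(F_q\setminus F_p)\setminus X$ is a union of components of $T[U]-X$. By~\eqref{eq:thick}, the rest of $U_a$ lies in $\ball(X,2Rs)$. Call one of these components \emph{short} if its positions are all in $[y_{p+1},y_{q-1}]$, and \emph{long} otherwise.

A short component has at most $3bRs\le Ds$ vertices. We claim that it meets the fine zone. This is clear if it is adjacent to $X$. Otherwise it is a component of $T[U]$. It is too small to contain a cluster of level $j$, so some edge leaving it lies inside such a cluster, and Definition~\ref{def:desc}(iii) proves the claim. Hence all short components lie in $\ball(Z_{j+1},2Ds)$.

Let $A$ be $U_a$ without the long components, and split $U_a$ along the cut $(A,X)$. The link $\bar A'$ is a union of clusters of level $j+1$ inside $\ball(Z_{j+1},2Ds)$. We may therefore describe it at level $j+1$, with $Z_{j+2}=\emptyset$. This only makes its task stricter, so we still have a split.

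\emph{Step 4: Separating the colours.} The other link, $U'=U_a\setminus\bar A$, lies within the long components. A long component avoids $X_{p+1}$ and $X_{q-2}$, so its positions lie in $[y_p,y_{p+2})$ or in $[y_{q-2},y_{q+1})$. Thus every vertex of $U'$ has its position in some $[y_i,y_{i+1})$ with $i\in\mathcal I$. This $i$ is crowded, because $U'$ avoids $X_i$.

Each component of $T[U']$ is monochromatic in all the colourings $i\in\mathcal I$. Split $U'$ by these at most five colourings in turn, using cuts of the form $(A,\emptyset)$. No markers are added, and every resulting nonempty set has load at most $\beta(U)-\kappa$. The total depth is at most $1+1+1+5$.
\end{proof}

\subsubsection*{Algorithm and Correctness}

\begin{proof}[Proof of Theorem~\ref{thm:tradeoff}]
Compute the list of Lemma~\ref{lem:list}. We store at most one solution for each listed task, and after round $h$ every stored solution is a $21^h$-solution. In round $0$ we consider the tasks all of whose intervals are single points. If these points form a $1$-solution, we store it.

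In each round $h=1,\dots,16\ell$, and for each unsolved task, we search for the data required by Lemma~\ref{lem:glue} with $\Lambda=21^{h-1}$. The sets $A_a,A_a'$ range over the vertex sets of listed tasks, the maps $g_a$ over the solutions stored in earlier rounds, and the $z_a$ over integers of absolute value $O(Rn)$. Every condition involves at most four consecutive indices $a$. So the search is a reachability problem in a digraph whose size is polynomial in $Rn$ and the length of the list. If it succeeds, we glue and store the result. The total time is $f(b)n^{O(b/\ell^2)}$.

If a task with vertex set $V(T)$ is solved, Proposition~\ref{prop:fold} gives a layout of bandwidth at most $(\Lambda^*+1)\Lambda^*b\le2^{142\ell}b$. Otherwise we report $\bw(T)>b$.

To see that this is correct, let $\bw(T)\le b$. Describe $V(T)$ at level $0$ with one marker, and apply Lemma~\ref{lem:split} recursively. Loads never increase. Along any branch the level rises at most $\ell$ times, and the load drops by $\kappa$ at most $\ell$ times. So within depth $16\ell$ all sets are empty or have level $\ell$. The tasks of these sets have $\Pi(v)=\{\pi(v)\}$, and they are solved in round $0$. By the definition of a split, the task of a set at height $h$ in this recursion is solved by round $h$. In particular, the task of $V(T)$ is solved.

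Finally take $\ell=\min(\lfloor\sqrt b\rfloor,\lfloor(\log\rho)/142\rfloor)$. If this is $0$, then $\rho$ is bounded by a constant, and we run Saxe's algorithm instead.
\end{proof}

\subsection{An Optimal Ratio for Caterpillars and Bounded Pathwidth}\label{sec:cat}

Let $T$ be a caterpillar with $\bw(T)\le b$. Identify its backbone with an interval of integers. A hair $h$ has $|h|$ vertices and is attached at $x_h$.

\subsubsection*{Ranks and Directions}

The following rank plays the role of the depth of a skewed Cantor comb in~\cite{DL}. The empty interval has rank $0$. For a nonempty interval $J$ of the backbone, $\rank(J)$ is the maximum of $1$ and all values
\[1+\min(\rank(J_1),\rank(J_2)),\]
where $J'\subseteq J$ is an interval, $h$ is a hair with $x_h\in J'$ and $|h|>b|J'|$, and $J_1,J_2$ are the parts of $J'$ strictly to the left and right of $x_h$. Rank is monotone under inclusion, and dynamic programming computes it in polynomial time.

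\begin{lemma}\label{lem:rank}
Every interval has rank at most $b$.
\end{lemma}

\begin{proof}
Let $\pi$ be a folding of load at most $b$. We show by induction that, for nonempty $J$, some position in $\pi(J)$ holds at least $\rank(J)$ vertices of $J$ and its hairs. This is clear for rank $1$. Otherwise take $h,J',J_1,J_2$ attaining the rank, and such positions $y_1,y_2$ for $J_1,J_2$. As $|h|>b|J'|$, some vertex of $h$ is mapped outside the interval $\pi(J')$, say to its left. Let $y_i$ be the smaller of $y_1,y_2$. The set $h\cup\{x_h\}\cup J_{3-i}$ is connected, so it contributes a further vertex at $y_i$.
\end{proof}

Let $r_h=\lfloor|h|/(20b)\rfloor$, and let $J_h$ be the part of the backbone in $[x_h-4r_h,x_h+4r_h]$. Let $\mu_h$ be the smaller of the ranks of the two parts of $J_h$ on either side of $x_h$. We direct $h$ towards a side that attains $\mu_h$. Accordingly, its \emph{reach} is $[x_h-r_h,x_h]$ or $[x_h,x_h+r_h]$. If $r_h\ge1$, then $|h|>b|J_h|$, so $\mu_h<\rank(J_h)\le b$.

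\begin{lemma}\label{lem:reach}
Every integer $y$ lies in the reach of at most $24b^2$ hairs.
\end{lemma}

\begin{proof}
At most $2b$ of these hairs have $r_h=0$. Among the others, consider those with a fixed direction, say right, and a fixed value of $\mu_h$. Let $h'$ minimize $r_{h'}$ among them. If one of them had $x_h<x_{h'}-4r_{h'}$, then $r_h>4r_{h'}$, and the right part of $J_h$ would contain $J_{h'}$. This would give $\mu_h>\mu_{h'}$. So all of them are attached within $4r_{h'}$ of $x_{h'}$, and each has at least $r_{h'}$ vertices in the ball of radius $5r_{h'}$ around $x_{h'}$. By Proposition~\ref{prop:fold} there are at most $11b$ of them. There are two directions and at most $b$ values of $\mu_h$.
\end{proof}

\subsubsection*{Algorithm and Correctness}

\begin{lemma}\label{lem:cat}
Given a caterpillar with $\bw(T)\le b$, a layout of bandwidth at most $136b^2$ can be found in polynomial time.
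\end{lemma}

\begin{proof}
Consider an interval of $k$ integers. Each hair whose reach is contained in it has fewer than $20bk$ vertices. These hairs all lie in one ball of radius $21bk$, so together they have at most $43b^2k$ vertices. By Hall's theorem, we can assign every hair vertex to a position in the reach of its hair so that each position receives at most $43b^2$ vertices. A matching algorithm finds such an assignment.

Map each backbone vertex $x$ to position $x$. Lay out each hair from $x_h$ along its reach. At each position put one vertex more than the hair has assigned there, until the hair runs out. This is a folding. By Lemma~\ref{lem:reach} its load is at most $1+43b^2+24b^2\le68b^2$, and Proposition~\ref{prop:fold} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
We proceed as if $\bw(T)\le b$, and report $\bw(T)>b$ if a step fails to meet its guarantee. For $d=1$, list the backbone in order, with each vertex followed by its leaves. This has bandwidth at most the maximum degree, which is at most $2b$. For $d=2$ use Lemma~\ref{lem:cat}.

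For $d\ge3$, find a path $P$ such that the components of $T-P$ are in $\cT_{d-2}$. For fixed $d$, trying all paths recursively takes polynomial time. Let $T_S$ be the caterpillar obtained by replacing each component with a hair that has the same number of vertices. We use two facts from~\cite[Section~4.1]{DL}. First, $\bw(T_S)\le2\bw(T)$. Second, a layout of $T_S$ of bandwidth $W$ and layouts of the components of bandwidth at most $W'$, where $W'\ge1$, can be combined in polynomial time into a layout of $T$ of bandwidth at most $2WW'$. Lemma~\ref{lem:cat} gives $W=O(b^2)$, and induction gives $W'=O(b^{d-2})$.
\end{proof}

\section{Concluding Remarks}

Under ETH, the optimal exponent of $n$ for approximating the bandwidth of trees within a factor $\rho\ge2$ is $\Theta(1+b/\log^2\rho)$. On $\cT_d$ the exponent is the same until $\rho$ reaches $\Theta(b^{d-1})$, where the problem becomes solvable in polynomial time. Our bounds are tight only up to constant factors in the exponent and in the threshold, and we have made no attempt to keep $f$ small. The following questions are not answered here.

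\begin{itemize}
\item Does Theorem~\ref{thm:tradeoff} hold for all graphs? Our proof relies on the fact that $k$ disjoint paths in a tree can be separated from each other by deleting $k-1$ edges.
\item Can ratio $2^{O(\sqrt b)}$ on trees be reached by a direct algorithm that does not enumerate approximate solutions?
\item Is there a single constant $c^*$ such that, on caterpillars, bandwidth $cb^2$ is attainable in time $f(b)n^{O(1)}$ for $c>c^*$, but needs time $n^{b^{1-o(1)}}$ for $c<c^*$?
\end{itemize}

\end{document}
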